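\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,microtype,enumitem}
\usepackage[margin=0.95in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cM}{\mathfrak M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\h}{\mathsf h}
\newcommand{\sA}{\mathsf A}
\newcommand{\be}{\mathbf e}
\newcommand{\DM}{\mathrm{DM}}
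\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tw}{tw}
\title[Integral and multiplicative mirror symmetry]
{Integral and multiplicative mirror symmetry\\ for motives of sink-recurrent cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that the motive of a full-rank sink-recurrent cluster variety is isomorphic, as an algebra, to the Chen--Ruan orbifold motive of its mirror, after inverting one explicit integer and adjoining roots of unity. Liu and Liu had obtained an additive isomorphism with rational coefficients. Our isomorphism can be made integral at every prime that divides neither the symmetrizer nor the gcd of the maximal minors of the exchange matrix, and neither condition can be dropped. On cohomology it is independent of the seed and commutes with freezing. The proof passes from the variety to its mirror one prime at a time, using special isogenies and vanishing cycles in mixed characteristic.
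\end{abstract}
\maketitle

\section{Introduction}

Cluster varieties come in Langlands dual pairs~\cite{FG}, which are expected to be mirror to each other. For full-rank sink-recurrent seeds, Hu and Shende established this for Fukaya categories~\cite{HS}. Liu and Liu then showed that the rational motive of the cluster variety is isomorphic to the additive orbifold motive of its mirror~\cite[Theorem~A]{LL}. They split both motives into Tate summands and compare multiplicities. The resulting isomorphism depends on choices of bases, and it carries no information about torsion or products.

We construct an isomorphism that is integral away from a few primes, that takes the cup product to the Chen--Ruan product, and that is natural on cohomology. We also show that the primes we exclude have to be excluded.

Let $A=\binom BC$ be an $N\times n$ extended exchange matrix of rank $n$ with $B$ sink-recurrent (Definition~\ref{def:sr}). Choose positive integers $d_i$ with $d_ib_{ij}=-d_jb_{ji}$, and put
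\[
 m=\operatorname{lcm}(d_i),\qquad w_i=m/d_i,\qquad
 P_0=\operatorname{diag}(w_i),\qquad P=\operatorname{diag}(P_0,I_{N-n}).
\]
Let $e$ be the greatest common divisor of the maximal minors of $A$. Write $X=X(A)$ for the spectrum of the cluster algebra with invertible frozen variables. The dual matrix is $A^\vee=P^{-1}AP_0$, with principal part $-B^{\mathsf T}$, and $X^\vee=X(A^\vee)$. A \emph{completion} of $A$ is an integral matrix
\[
 K=\begin{pmatrix}BP_0&-P_0C^{\mathsf T}\\ CP_0&L\end{pmatrix}
 \qquad\text{with}\qquad \delta=|\det K|\ne0 .
\]
No symmetry is required of $L$. The finite group $G=\Hom(\Z^N/P^{-1}K\Z^N,\C^\times)$ acts diagonally on $X^\vee$. For every completion, the mirror stack of Hu and Shende has the presentation $\cM_A\simeq[X^\vee/G]$ \cite[\S1]{HS}.

Let $\Lambda$ be a coefficient ring in which $\delta$ is invertible. For a smooth variety $Z$, let $\h(Z)=M(Z)^\vee$ be its cohomological motive, and write $M\{a\}=M(a)[2a]$. The cup product makes $\h(Z)$ an algebra in the triangulated category $\DM_{\mathrm{gm}}(\C;\Lambda)$. The orbifold motive is
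\[
 \h_{\mathrm{orb}}(\cM_A)=\bigoplus_{g\in G}\h\bigl((X^\vee)^g\bigr)^G\{-a(g)\},
\]
where the age $a(g)$ is half the codimension of $(X^\vee)^g$. It is dual to the motive used in~\cite{LL}. It carries the Chen--Ruan product~\cite{CR,FaG,FTV}: restrict to $(X^\vee)^g\cap(X^\vee)^{g'}$, multiply by the top Chern class of the obstruction bundle, and push forward to $(X^\vee)^{gg'}$. Put $\zeta_\nu=\exp(2\pi\sqrt{-1}/\nu)$.

\begin{theoremA}
Let $A$ be full-rank and sink-recurrent, with skew-symmetrizable principal part, and let $K$ be a completion.
\begin{enumerate}
\item There is an isomorphism $\h(X)\simeq\h_{\mathrm{orb}}(\cM_A)$ in $\DM_{\mathrm{gm}}(\C;\Z[1/\delta])$.
\item For $\Lambda=\Z[1/\delta,\zeta_{2e}]$ there is an isomorphism of algebras
\[
 \Phi\colon\h(X)\xrightarrow{\ \sim\ }\h_{\mathrm{orb}}(\cM_A)
 \qquad\text{in }\DM_{\mathrm{gm}}(\C;\Lambda).
\]
Once a place of $\Qb$ above each prime divisor of $\delta$ is fixed, the induced ring isomorphism $H^*(X,\Lambda)\simeq H^*_{\mathrm{CR}}(\cM_A,\Lambda)$ involves no further choice. It is independent of the initial seed and commutes with restriction to sink-recurrent freezings.
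\item Given finitely many primes not dividing $me$, one can choose $K$ so that none of them divides $\delta$.
\end{enumerate}
\end{theoremA}

Part (ii) gives ring isomorphisms of higher Chow groups with coefficients in $\Lambda$, also after taking products with a smooth variety. For principal coefficients we have $e=1$ and may take $L=0$. So the cluster varieties with principal coefficients for $B$ and for $-B^{\mathsf T}$ have isomorphic motives, as algebras, over $\Z[1/m]$.

The natural strengthening of Theorem~A to coefficients $\Z$ is false, in three different ways.

\begin{theoremB}\leavevmode
\begin{enumerate}
\item For every $A$ as above, $H^2(X,\Z)$ is torsion-free, while the torsion subgroup of $H^2(\cM_A,\Z)$ has order $e$.
\item For every prime $\ell$ there is an acyclic seed with $e=1$ and $m=\ell$ such that $H^3(X,\Z)$ has torsion $\Z/\ell$ and $H^3(\cM_A,\Z)$ is torsion-free.
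\item There is an acyclic seed with $m=e=1$ for which the graded rings $H^*(X,\Z)$ and $H^*(\cM_A,\Z)$ are not isomorphic.
\end{enumerate}
\end{theoremB}

Parts (i) and (ii) show that the condition on primes in Theorem~A(iii) is optimal. Part (iii) shows that the ring isomorphisms at different primes need not come from a single one over $\Z[1/me]$. We do not remove the hypothesis of sink recurrence, and we do not know whether $\Phi$ depends on the chosen places.

\subsection{Proof strategy}

The basic example is the surface $xx'=1+z^p$, with $p$ prime. Modulo $p$ it becomes $xx'=(1+z)^p$, which is the coarse space of its mirror. The singular point is the orbifold point of the mirror, and its $p-1$ vanishing cycles correspond to the twisted sectors.

In general we interpolate between $X$ and $\cM_A$ by quotient stacks $[X_\Sigma/G_\Sigma]$, indexed by finite sets $\Sigma$ of primes. In characteristic $p$ there is a universal homeomorphism $X_\Sigma\to X_{\Sigma\cup\{p\}}$ which raises each cluster variable to a power of $p$. It identifies the nearby cycles of the first stack with the twisted sectors of the second (Proposition~\ref{prop:step}). This is a statement about sheaves, so it respects products up to constants, and it can be checked on isolated charts.

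Since all the motives involved are Tate, these identifications lift to characteristic zero. To make the lifts multiplicative, we prove that the rational motives are split as algebras (Proposition~\ref{prop:split}). The reason is that the twist automorphism, composed with complex conjugation, acts unipotently on cohomology. At this point the isomorphism is determined up to one scalar in each sector. The class of the positive real locus shows that these scalars can be chosen to remove all the constants at once.

\subsection{Related work}

The closest earlier work is~\cite{LL}. We use its pairing of characters with sectors and its rational splitting theorem, which builds on Lam--Speyer~\cite{LS} and Hlavinka~\cite{Hl}. We do not use its quantum deformation argument. When $m=e=1$, Liu and Liu already realize the comparison by a finite \'etale map, which is multiplicative and invertible away from its degree~\cite[\S7]{LL}. Theorem~A extends these properties to all symmetrizers and to mirrors with twisted sectors. Lemma~\ref{lem:fixed} adapts Hlavinka's proof of Chow vanishing~\cite{Hl} to fixed loci.

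Monomial maps between Langlands dual seed tori appear in~\cite{FG,ABHL}. That they commute with mutation in characteristic $p$ is an analogue of the root-of-unity binomial identity used in~\cite[\S5.1]{LL}, and of Chevalley's special isogenies. The idea of drawing topological conclusions over $\C$ from special isogenies is Friedlander's~\cite{Fri}. The twist, or Donaldson--Thomas, automorphism is studied in~\cite{GS,KQW}. In~\cite{HS} the positive locus is mirror to the structure sheaf.

\section{Cluster schemes and partial duals}

\subsection{Sinks and isolated charts}

A mutable index $s$ is a \emph{sink} if $b_{js}\ge0$ for all mutable $j$. We write $\cN=\{j:b_{js}>0\}$ for its set of neighbors.

\begin{definition}[\cite{GLSB}]\label{def:sr}
The \emph{sink-recurrent} matrices form the smallest mutation-closed class that contains the zero matrices and has the following property. If $B$ has a sink $s$, and deleting either $\{s\}$ or $\cN\cup\{s\}$ from $B$ gives a matrix in the class, then $B$ is in the class.
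\end{definition}

Both deletions are required to lie in the class. If $B\neq0$, the sink may be chosen with $\cN\ne\varnothing$ \cite[\S2.1]{LL}. All matrices below are full-rank and sink-recurrent, and we regard $X(A)$ as a scheme over $\Z$. In a given seed, with variables $x_1,\dots,x_N$ and matrix $A$, put
\[
 y_i=x^{A_{*,i}},\qquad x_i'=(1+y_i)/x_i .
\]

We recall some consequences of Muller's results~\cite{Mu1,Mu2}, which hold over $\Z$; see also \cite[\S2.1]{LL}. If freezing some variables of a seed gives a sink-recurrent seed, then its cluster scheme is the open subscheme on which those variables are invertible. We call such an open set a \emph{freezing}. At a sink as in Definition~\ref{def:sr},
\begin{equation}\label{eq:cover}
 X(A)=D(x_s)\cup D(x_\cN),\qquad x_\cN=\textstyle\prod_{j\in\cN}x_j ,
\end{equation}
and the two open sets and their intersection are freezings.

A \emph{chart} is a freezing, in any seed, whose remaining mutable set $I$ carries no arrows. It has the form
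\begin{equation}\label{eq:chart}
 U=\{x_ix_i'=1+y_i\ (i\in I)\}\subset\A^{2|I|}\times T_U ,
\end{equation}
where the $y_i$ are independent characters of the frozen torus $T_U$. The charts cover $X(A)$. Hence $X(A)$ has integral geometric fibers over $\Z$, and it is smooth in characteristic zero.

Let $T_A$ be the diagonalizable group with character group $\Z^N/A\Z^n$. It acts on $X(A)$ by scaling the cluster variables. Its characters of finite order are
\[
 \chi_g=[A\tilde g],\qquad g\in\Xi(A)=\{g\in(\Q/\Z)^n:Ag=0\},
\]
where $\tilde g\in[0,1)^n$ lifts $g$. The group $\Xi(A)$ has order $e$.

Through $\chi_g$, an element $g$ has coordinates in every seed. By the mutation rule for the $y_j$, mutation at $k$ changes only the $k$th coordinate:
\begin{equation}\label{eq:mutate}
 g_k\longmapsto-g_k+\textstyle\sum_j[b_{kj}]_+\,g_j .
\end{equation}
We say that a chart \emph{supports} $g$ if $\supp g\subset I$ in its seed. Freezing replaces $\Xi(A)$ by the subgroup supported on the remaining indices. Thus $T_A$ meets every component of the diagonal group of a freezing.

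At a sink, let $X^\flat$ be the cluster scheme obtained by freezing $\cN$ and deleting $s$. Then $y_s$ is a frozen character of $X^\flat$, independent of its exchange ratios, and
\begin{equation}\label{eq:boundary}
 D(x_\cN)=\{x_sx_s'=1+y_s\}\subset\A^2\times X^\flat .
\end{equation}
Both $\{x_s=0\}$ and $\{x_s'=0\}$ are therefore isomorphic to $\A^1\times Z$, where $Z=\{y_s=-1\}\subset X^\flat$. Write $y_s$ as a power of a primitive character $z$. Then $X''=\{z=1\}\subset X^\flat$ is a full-rank sink-recurrent cluster scheme. Over an algebraically closed field, $Z_{\mathrm{red}}$ is a disjoint union of translates of $X''$ by diagonal automorphisms of $X^\flat$ of finite order.

\subsection{Fixed loci}

Let $H\subset T_A$ be a diagonalizable subgroup scheme. If a chart $U$ meets the fixed scheme $X(A)^H$, then $H$ acts trivially on $T_U$, and
\begin{equation}\label{eq:fixed}
 U^H=\{x_i=x_i'=0\ (i\in J)\}.
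\end{equation}
Here $J\subset I$ indexes the variables of nonzero $H$-weight.

\begin{lemma}\label{lem:fixed}
Let $k$ be an algebraically closed field of exponential characteristic $p$, and let $W=X(A)^H_k$. Let $\Pi\subset T_A(k)$ be a finite subgroup meeting every component, and suppose that $p|\Pi|$ is invertible in $\Lambda$.
\begin{enumerate}
\item Zariski locally, $W$ has a finite universal homeomorphism onto a smooth variety.
\item The group $\Pi$ permutes the irreducible components of $W$ transitively. In particular, a chart that meets $W$ contains a dense subset of $W$.
\item $(\CH_j(W)\otimes\Lambda)^\Pi=0$ for $j<\dim W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we may assume $p>1$. Replace the character lattice of $T_U$ by a sublattice of $p$-power index which contains the $y_i$ and in which they are independent modulo $p$. Then \eqref{eq:chart} and \eqref{eq:fixed} define a smooth variety, and the change of torus is a finite universal homeomorphism.

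We prove (ii) and (iii) by induction on $n$. They are clear for tori. Choose a sink as in Definition~\ref{def:sr}. By induction they hold for $W\cap D(x_s)$. They also hold for $Z^H$. Indeed, $\Pi$ meets every component of the kernel of $y_s$ in the diagonal group of $X^\flat$, as for a freezing. So it permutes the translates of $X''$ transitively, and the stabilizer meets every component of the diagonal group of $X''$.

If $x_s$ has nonzero $H$-weight, then $W=Z^H$. Otherwise \eqref{eq:boundary} shows that $W\cap\{x_s=0\}=\A^1\times Z^H$ is empty or a divisor in $W$, and (ii) follows. The invariant Chow groups of this divisor are spanned by the sum of its components. A $p$-power multiple of that sum is $\dv(x_s)$. The localization sequence now gives (iii).
\end{proof}

\subsection{Partial duals and special isogenies}

Put $w_a=1$ for frozen $a$. For a finite set $\Sigma$ of primes, let $w_{a,\Sigma}$ be the $\Sigma$-part of $w_a$, and define
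\[
 (A_\Sigma)_{aj}=A_{aj}\,w_{j,\Sigma}/w_{a,\Sigma},\qquad X_\Sigma=X(A_\Sigma).
\]
At each prime, the entries of $A_\Sigma$ have the same valuations as those of $A$ or of $A^\vee$, so they are integers. Positive diagonal conjugation commutes with mutation and preserves signs. Hence $A_\Sigma$ is full-rank and sink-recurrent, and the seeds, freezings and charts of all the $X_\Sigma$ correspond.

\begin{lemma}\label{lem:isogeny}
Let $p\notin\Sigma$ be a prime, let $\Sigma'=\Sigma\cup\{p\}$, and let $q_a$ be the $p$-part of $w_a$. Over a field of characteristic $p$ there is a finite universal homeomorphism $\phi\colon X_\Sigma\to X_{\Sigma'}$ with
\[
 \phi^*\xi_a=x_a^{q_a}
\]
for the variables $x_a$ and $\xi_a$ of any two corresponding seeds.
\end{lemma}

\begin{proof}
Define $\phi^*$ on function fields using one seed. If $M_++M_-$ is the exchange binomial of $X_\Sigma$ at $i$, then that of $X_{\Sigma'}$ pulls back to $M_+^{q_i}+M_-^{q_i}=(M_++M_-)^{q_i}$. So the formula persists under mutation. The resulting inclusion of finitely generated rings has a $p$-power of every generator in its image.
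\end{proof}

Write $\Xi=\Xi(A)$. For a finite abelian group, a subscript $\Sigma$ or $p$ denotes the primary part, and a superscript $\Sigma$ denotes the complementary part. The group $G\subset T_{A^\vee}$ meets every component \cite[Lemma~2.5]{LL}. Its elements that fix the frozen variables are $h_g=(\exp(2\pi\sqrt{-1}g),1)$ for $g\in\Xi$, and no other element has a fixed point. In particular $e$ divides $\delta$. The weights of $h_g$ mutate by \eqref{eq:mutate}, so this description of $h_g$ is valid in every seed.

Choose a finite subgroup $S\subset T_A(\C)$ that maps isomorphically onto the component group. Raising coordinates to powers gives homomorphisms $T_A\to T_{A_\Sigma}\to T_{A^\vee}$. On character groups, the first is an isomorphism at the primes outside $\Sigma$, and the second at the primes in $\Sigma$. We may therefore regard
\[
 \Pi_\Sigma=G_\Sigma\times S^\Sigma
\]
as a subgroup of $T_{A_\Sigma}$, and it meets every component. In the same way we identify $\Xi^\Sigma$ with $\Xi(A_\Sigma)^\Sigma$, preserving supports.

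For $v\in\Xi_\Sigma$, let $X_\Sigma^v$ be the fixed scheme of the diagonalizable group generated by $h_v\in G_\Sigma$. It meets exactly the charts that support $v$, and there $J=\supp v$ in \eqref{eq:fixed}.

\subsection{The intermediate orbifold algebras}\label{sec:algebras}

Let $U$ be a chart that supports $g$. The element $h_g$ has inverse eigenvalues on each pair $x_i,x_i'$, so $a(g)=|\supp g|$. If $U$ also supports $g'$, put
\[
 o(g,g')=\#\{i:g_i,\ g_i',\ g_i+g_i'\text{ all nonzero}\},\qquad
 b(g,g')=\#\{i:g_i=-g_i'\ne0\}.
\]
By Lemma~\ref{lem:fixed}(ii) for $X^\vee$, these numbers do not depend on $U$. The common fixed locus of $g$ and $g'$ has codimension $2b$ in that of $g+g'$, and
\begin{equation}\label{eq:ages}
 a(g)+a(g')-a(g+g')=o+2b .
\end{equation}
Thus $o$ is the rank of the obstruction bundle. We call $(g,g')$ \emph{unobstructed} if some chart supports both elements and $o=0$.

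Let $\sA_\Sigma$ be the Chen--Ruan algebra of $[X_\Sigma/G_\Sigma]$ over $\Qb\subset\C$. For $g=v+t$, with $v\in\Xi_\Sigma$ and $t\in\Xi^\Sigma$, put
\[
 \sA_\Sigma(g)=\h(X_\Sigma^v)_{\chi_t}\{-a(v)\},
\]
where the subscript denotes an eigenspace of $\Pi_\Sigma$. This is defined when $\Lambda$ contains the values of $\chi_t$. If $\zeta_e\in\Lambda$, these summands form a grading of $\sA_\Sigma$ by $\Xi$. We have $\sA_\varnothing=\h(X)$, and $\sA_\Sigma=\h_{\mathrm{orb}}(\cM_A)$ once $\Sigma$ contains the prime divisors of $\delta$.

The obstruction bundles are $\Pi_\Sigma$-equivariant. By Lemma~\ref{lem:fixed}(iii), the product of the sectors $v$ and $v'$ is therefore zero unless $(v,v')$ is unobstructed. In that case it is the cup product followed by a Gysin map.

We need explicit classes on a chart $U$. Fix a point $o_U\in T_U$ of $2$-power order at which all $y_i$, $i\in I$, equal $-1$. If $U$ supports $t\in\Xi(A)$, then
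\[
 f_t=x^{A\tilde t}/x^{A\tilde t}(o_U)
 \qquad\text{on }\{y_i=-1\ (i\in\supp t)\}
\]
takes values in the roots of unity of order dividing that of $t$. It is unchanged if $\tilde t$ is replaced by another lift with the same support, and it is multiplicative in $t$. Over $\Qb$ we regard it as a locally constant $\Lambda$-valued function. On the fixed locus \eqref{eq:fixed} we obtain a cycle class
\begin{equation}\label{eq:gamma}
 \gamma_U(t)=f_t\prod_{i\in\supp t\setminus J}\dv(x_i),
\end{equation}
on which $T_A$ acts through $\chi_t$.

Applied to $X_\Sigma^v$, this defines a class $\gamma_{\Sigma,U}(g)$ in the summand $g=v+t$ for the chart $U$. When passing from $\Sigma$ to $\Sigma\cup\{p\}$ with $p$ odd, we take the new base point to be the image of the old one under $x_a\mapsto x_a^{q_a}$. For $p=2$ we choose it arbitrarily, since both base points reduce to $1$. In both cases $\phi$ preserves the base points modulo $p$.

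\section{Nearby cycles on cluster schemes}\label{sec:nearby}

Fix a prime $p$ and a valuation ring $V\subset\Qb$ above $p$, with generic point $\eta$ and residue field $k=\overline{\mathbb F}_p$. In this section and the next, $\Lambda=\Z[1/(p\delta),\zeta_\nu]$ for some $\nu$, and we consider only elements of $\Xi$ killed by $\nu$.

\subsection{Specialization and lifting}

For a scheme $Z$, let $\DM(Z)$ be the category of modules over Spitzweck's motivic cohomology spectrum with coefficients in $\Lambda$~\cite{Sp}. Over $\Qb$ and over $k$ this is Voevodsky's category. We use the six operations, with continuity and smooth and proper base change; for non-noetherian bases see \cite[Appendix~C]{Ho}. Since $p$ is invertible in $\Lambda$, universal homeomorphisms of $k$-schemes induce equivalences~\cite{EK}, and Borel--Moore homology over $k$ is given by higher Chow groups \cite[\S8]{CD}.

For a finitely presented $V$-scheme $Z$, let $j$ and $i$ be the inclusions of the generic and special fibers, and put $\psi=i^*j_*$. This functor is lax monoidal, and it commutes with smooth pullback and proper pushforward. Let $\E=\psi\Lambda\in\DM(k)$ be its value on the base. Then $\psi$ takes values in $\E$-modules, and $\psi\Lambda_Z=\E_{Z_k}$ if $Z$ is smooth over $V$.

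Over a discrete valuation ring, purity gives $i^*j_*\Lambda=\Lambda\oplus\Lambda(-1)[-1]$ \cite[\S7]{Sp}. A finite extension acts on the second graded piece by the ramification index. In the limit we get a triangle
\begin{equation}\label{eq:E}
 \Lambda\longrightarrow\E\longrightarrow\Lambda_\Q(-1)[-1].
\end{equation}
Rationally it is split by the class $[p]\in H^1(\eta,\Q(1))$. Since $k$ has no rational motivic cohomology in positive weight, we have
\begin{equation}\label{eq:Ering}
 \textstyle\bigoplus_{i,l}H^i(k,\E(l))_\Q=\Lambda_\Q\oplus\Lambda_\Q\,\psi[p].
\end{equation}
On $H^1(\eta,\Q(1))=\Qb^\times\otimes\Q$, the map $\psi$ is the valuation.

A motive over $\eta$ is \emph{Tate} if it lies in the thick subcategory generated by the $\Lambda(l)$. On Tate motives, $\psi$ is a monoidal functor to $\E$-modules. A \emph{framing} of a Tate motive is an isomorphism of its rationalization with a finite sum of objects $\Lambda_\Q(l)[i]$. A morphism of framed motives is \emph{special} if its rational matrix has entries in $\Lambda_\Q\oplus\Lambda_\Q[p]$. Since $[p]^2=0$ rationally, special morphisms are closed under composition and tensor product.

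\begin{lemma}\label{lem:lift}
Let $M$ and $M'$ be framed. Every $\E$-linear map $\psi M\to\psi M'$ comes from a unique special morphism $M\to M'$. Two morphisms with the same image under $\psi$ have the same Betti realization.
\end{lemma}

\begin{proof}
The map of mapping spectra $\operatorname{Map}(M,M')\to\operatorname{Map}_\E(\psi M,\psi M')$ is an equivalence modulo every prime $\ell$. To see this, we may take $M=\Lambda$, $M'=\Lambda(l)$ and $\ell\ne p$. We have $\E/\ell=\Lambda/\ell$ by \eqref{eq:E}. The mod $\ell$ motivic cohomology of both $\Qb$ and $k$ is the polynomial ring on the class of $\zeta_\ell$~\cite{Su}, and this class extends over $V$.

So the square formed by this map and its rationalization is cartesian. By \eqref{eq:Ering}, the rationalization is surjective on all homotopy groups, and it is bijective on matrices with entries in $\Lambda_\Q\oplus\Lambda_\Q[p]$. The first assertion follows.

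The fiber of the map is rational, so a morphism killed by $\psi$ is divisible by every integer. Its Betti realization lies in a finitely generated $\Z[1/(p\delta)]$-module, and hence vanishes.
\end{proof}

In particular, the special lift of an isomorphism is an isomorphism. Framings are supplied by the following result.

\begin{theorem}[Liu--Liu {\cite[Theorem~3.1]{LL}}]\label{thm:LL}
Let $W$ be the fixed locus of a finite-order diagonal automorphism of a full-rank sink-recurrent cluster variety. Over a sufficiently large cyclotomic field, the rational motive of $W$ is a finite sum of objects $\Q(l)[i]$.
\end{theorem}

The rational motivic cohomology of a number field is a local graded ring. So direct summands of these motives are again such sums, also after extending the coefficients.

\subsection{The calculation on charts}

Let $W=X(A)_V^H$, with structure map $\pi$. Let $Q\subset T_A(V)$ be a finite $p$-group such that $r\mapsto\chi_r|_Q$ is injective on $\Xi(A)_p$. The group $Q$ acts trivially on $W_k$, so it acts on the object $\psi\Lambda_W$.

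\begin{proposition}\label{prop:nearby}\leavevmode
\begin{enumerate}
\item The motive $\h(W_\eta)$ is Tate, and the base change map $\psi\h(W_\eta)\to\pi_{k*}\psi\Lambda_W$ is an isomorphism.
\item Let $r\in\Xi(A)_p$, and let $U$ be a chart meeting $W$. On $U$, the eigenspace $(\psi\Lambda_W)_{\chi_r}$ vanishes unless $U$ supports $r$. In that case it is concentrated on $F=\{x_i=x_i'=0\ (i\in J\cup\supp r)\}$, and $\gamma_U(r)$ induces an isomorphism
\[
 \E_F\{-|\supp r\setminus J|\}\xrightarrow{\ \sim\ }(\psi\Lambda_W)_{\chi_r}.
\]
\item Replacing one factor $\dv(x_i)$ by $\dv(x_i')$ in \eqref{eq:gamma} changes the sign of $\gamma_U(r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a power $q$ of $p$ that kills $\Xi(A)_p$. For (ii) and (iii) we may enlarge $\Lambda$ so that it contains the roots $\alpha_1,\dots,\alpha_q$ of $1+z^q$.

\emph{One exchange relation.} Let $Y=\{xx'=1+z^q\}\subset\A^2\times\Gm$ over $V$. Let $\rho\colon\widetilde Y\to Y$ be the blowup of the ideals $(x,\prod_{j\le l}(z-\alpha_j))$ for $1\le l<q$. This is the usual simultaneous resolution in type $A$~\cite{Br}. It is covered by the smooth $V$-schemes
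\[
 \{u_lv_l=z-\alpha_l\},\qquad u_l=x\big/\textstyle\prod_{j<l}(z-\alpha_j),\qquad u_{l+1}=v_l^{-1}.
\]
It is obtained from the torus $\{x\ne0\}$ by successively adding the lines $\{u_l=0\}\simeq\A^1_V$. The map $\rho$ is an isomorphism except over the point $0=\{x=x'=0\}$ of $Y_k$, where the fiber is a chain of $q-1$ projective lines.

Let $E_l$ be the closure of $\{x=0,\ z=\alpha_l\}_\eta$ in $\widetilde Y$. For $l<q$, the divisor $E_1+\dots+E_l$ has degree $-1$ on the $l$th line and degree $0$ on the others. Moreover $E_1+\dots+E_q=\dv(x)$. Since $q$ is invertible, the classes
\begin{equation}\label{eq:sigma}
 \sigma_j=z^j\dv(x)=\textstyle\sum_l\alpha_l^j[E_l]\qquad(0<j<q)
\end{equation}
restrict to a $\Lambda$-basis of the Picard group of the chain. As $\psi\Lambda_Y=\rho_{k*}\E$, the map
\[
 (1,\sigma_1,\dots,\sigma_{q-1})\colon\E_{Y_k}\oplus\E_0\{-1\}^{\oplus(q-1)}\longrightarrow\psi\Lambda_Y
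\]
is an isomorphism at $0$ and away from $0$. Here $\sigma_j$ factors through $\E_0\{-1\}$ because the nontrivial $\mu_q$-eigenspaces vanish away from $0$.

Similarly, $Y_0=\{1+z^q=0\}$ is resolved by $q$ disjoint sections. So $\psi\Lambda_{Y_0}$ is the free $\E$-module on $1,z,\dots,z^{q-1}$.

\emph{A chart.} Assume that $W\subset U$. Adjoin $z_i=y_i^{1/q}$, for $i\in I$, to the character lattice of $T_U$. This gives an isogeny $\widehat T\to T_U$ whose kernel $\Delta$ has $p$-power order. The $z_i$ are independent modulo $p$. Hence $\widehat W=W\times_{T_U}\widehat T$ is smooth over $Y^{I\setminus J}\times Y_0^J$. Let $\widetilde W\to\widehat W$ be the pullback of the product of the resolutions.

By smooth base change and the K\"unneth formula for proper maps, $\psi\Lambda_{\widehat W}$ is a direct sum indexed by $r\in(q^{-1}\Z/\Z)^I$. The summand $r$ has the form stated in (ii), with generator
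\[
 \textstyle\prod_iz_i^{q\tilde r_i}\prod_{i\in\supp r\setminus J}\dv(x_i).
\]
The summands are the eigenspaces of a subgroup $\mu_q^I\subset\widehat T$ on which the $z_i$ are coordinates. So every diagonal automorphism of $p$-power order preserves them, and acts on each one as it acts on the generator.

The map $\widehat W\to W$ is Galois on generic fibers and a universal homeomorphism on special fibers. Thus $\psi\Lambda_W=(\psi\Lambda_{\widehat W})^\Delta$. The $\Delta$-invariant summands are those with $r\in\Xi(A)$, and their generators are unit multiples of the $\gamma_U(r)$. This proves (ii). Part (iii) can be checked on $\widehat W_\eta$. There it follows from the fact that $z^j(\dv x+\dv x')=\sum_l\alpha_l^j\dv(z-\alpha_l)$ is a combination of principal divisors.

\emph{Base change.} The stratification of $\widetilde Y$ induces one of $\widetilde W$, whose connected strata are products of affine spaces and split tori over $V$. By the Gysin triangles, the relative motive $M_V(\widetilde W)$ is built from Tate objects, so it is dualizable. The pushforward of $j_*\Lambda_{\widetilde W}$ to $\Spec V$ is therefore $M_V(\widetilde W)^\vee\otimes j_*\Lambda$, and it commutes with $i^*$. This proves (i) for $\widetilde W$. It follows for $\widehat W$ by proper base change, and for $W$ by passing to a direct summand. The general case follows by induction from the Mayer--Vietoris triangles of \eqref{eq:cover}.
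\end{proof}

\section{The comparison at one prime}\label{sec:step}

Let $p\notin\Sigma$ and $\Sigma'=\Sigma\cup\{p\}$. Decompose $g\in\Xi$ as
\[
 g=u+t,\qquad u=v+r,\qquad v\in\Xi_\Sigma,\quad r\in\Xi_p,\quad t\in\Xi^{\Sigma'},
\]
and use primed letters for a second element $g'$. On a chart that supports $g$, put $q_g=\prod_{i\in\supp g}q_i$.

\begin{proposition}\label{prop:step}
There are isomorphisms of $\E$-modules $\Psi\colon\psi\sA_\Sigma(g)\to\psi\sA_{\Sigma'}(g)$, for $X$ and for all its freezings, which commute with restriction. There are also units $c_{p,U}(u)\in\Lambda$, defined when $U$ supports $u$ and equal to $1$ for $u=0$, such that the following hold.
\begin{enumerate}
\item If $U$ supports $g$, then $\Psi(q_g\gamma_{\Sigma,U}(g))=c_{p,U}(u)\,\gamma_{\Sigma',U}(g)$.
\item If $(u,u')$ is unobstructed and $U$ supports $u$ and $u'$, then on the summands $g$ and $g'$
\[
 \Psi(\alpha\beta)=(-1)^{b(u,u')-b(v,v')}\,
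 \frac{c_{p,U}(u+u')}{c_{p,U}(u)\,c_{p,U}(u')}\,\Psi(\alpha)\Psi(\beta),
\]
as an identity of morphisms. For all other pairs, both products are zero.
\item Suppose that $e\mid\nu$, and let $\sA$ be $\sA_\Sigma$ or $\sA_{\Sigma'}$. The ring $\bigoplus_{i,l}H^i(k,\psi\sA(l))_\Q$ has a bigraded subring complementary to the ideal generated by $\psi[p]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use $\phi$ to identify motives on the special fibers of $X_\Sigma$ and $X_{\Sigma'}$. Let $\Pi$ be the common prime-to-$p$ part of $\Pi_\Sigma$ and $\Pi_{\Sigma'}$. The map $\phi$ is $\Pi$-equivariant, and $\Pi$ meets every component of $T_{A_{\Sigma'}}$ over $k$. Put $F_u=(X_{\Sigma'}^u)_k$ and
\[
 \cK_u=(\psi\Lambda_{X_\Sigma^v})_{\chi_r}\{-a(v)\},\qquad
 \cK_u'=(\psi\Lambda_{X_{\Sigma'}^u})^{G_p}\{-a(u)\},
\]
where the eigenspace is taken for $S_p$. By Proposition~\ref{prop:nearby}(ii), the unit section $1_u$ gives an isomorphism $\E_{F_u}\{-a(u)\}\simeq\cK'_u$. By the same result, $\cK_u$ is concentrated on $F_u$. On each chart that supports $u$, it is identified with $\E_{F_u}\{-a(u)\}$ by the generator
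\[
 \tau_{u,U}=q_u\gamma_{\Sigma,U}(u).
\]

\emph{Cohomology with supports.} By Lemma~\ref{lem:fixed}(i), the fundamental class gives Poincar\'e duality on each $F=F_u$. In particular, motivic cohomology of $F$ with supports vanishes in negative weights, and in degrees above twice the weight. Together with \eqref{eq:E}, this has two consequences. First, $R\Gamma(O,\E)=\Lambda^{\pi_0(O)}$ for every open $O\subset F$. Second, for $D\subset F$ closed there is a surjection
\begin{equation}\label{eq:supports}
 \CH_{\dim F-c}(D)\otimes\Lambda\longrightarrow H^{2c}_D(F,\E(c)).
\end{equation}

\emph{Construction of $\Psi$.} By the first consequence, the sections of $\cK_u\{a(u)\}$ form a Zariski local system of rank one on $F_u$. The connected components of $F_u$ are irreducible, so this local system is trivial. Any chart that supports $u$ is dense in $F_u$. Hence the generator on one such chart extends uniquely to a global generator $\tau_u$. We have $\tau_0=1$.

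All these generators are $\Pi$-invariant, and $\Pi$ is transitive on components. So $\tau_{u,U}=c_{p,U}(u)\tau_u$ for a constant unit $c_{p,U}(u)$. Define $\cK_u\simeq\cK'_u$ by $\tau_u\mapsto1_u$. Push this isomorphism forward to $\Spec k$ and take the $\chi_t$-eigenspace of $\Pi$. By Proposition~\ref{prop:nearby}(i), the result is an isomorphism $\Psi$ as required. For a freezing, we first restrict the isomorphism of sheaves to it.

\emph{Proof of} (i). As classes with supports,
\[
 \gamma_{\Sigma,U}(g)=f_t\prod_{i\in\supp g\setminus\supp u}\dv(x_i)\cdot\gamma_{\Sigma,U}(u),\qquad
 \gamma_{\Sigma',U}(g)=f_t\prod_{i\in\supp g\setminus\supp u}\dv(\xi_i)\cdot1_u .
\]
The classes $\dv(x_i)$ and $\dv(\xi_i)$, with their supports, are defined over $V$. So is the locally constant function $f_t$, because its values have order prime to $p$. Multiplication by these classes therefore commutes with passage to the special fiber. There $\phi^*f_t=f_t$ and $\phi^*\dv(\xi_i)=q_i\dv(x_i)$, which gives (i).

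\emph{Proof of} (ii). The products of \S\ref{sec:algebras} come from maps of sheaves on $X_\Sigma$ and $X_{\Sigma'}$. They induce $\cK_u\otimes_\E\cK_{u'}\to\cK_{u+u'}$, and likewise for $\cK'$. In terms of the global generators, each of these two maps is a $\Pi$-invariant element of $H^{2c}_D(F_{u+u'},\E(c))$. Here $D=F_u\cap F_{u'}$, and $c=o+2b$ by \eqref{eq:ages}. By \eqref{eq:supports}, the element comes from an invariant cycle class of codimension $o$ on $D$. It vanishes if $D$ is empty, and by Lemma~\ref{lem:fixed}(iii) it vanishes if $o>0$. Otherwise it is a constant multiple of the fundamental class of $D$, and we may compute it on $U$.

Let $I_b=\{i:u_i=-u_i'\ne0\}$, and put $\mu=\prod_{i\in I_b}q_i^2\dv(x_i)\dv(x_i')$, a class with supports. On $X_{\Sigma'}$ the Gysin map gives
\[
 1_u\cdot1_{u'}=\textstyle\prod_{i\in I_b}\dv(\xi_i)\dv(\xi_i')\cdot1_{u+u'}=\mu\,1_{u+u'}.
\]
On $X_\Sigma$, an index $i\in I_b$ with $v_i\ne0$ contributes $\dv(x_i)\dv(x_i')$ through the Gysin map. For an index $i\in I_b$ with $v_i=0$, both $\tau_{u,U}$ and $\tau_{u',U}$ contain the factor $\dv(x_i)$. By Proposition~\ref{prop:nearby}(iii), we may replace the second one by $-\dv(x_i')$. This is legitimate with supports as well, because $\cK_{u'}$ is concentrated on $F_{u'}$, which lies in both divisors. There are $b(u,u')-b(v,v')$ indices of this second kind.

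Outside $I_b$ the supports of $u$ and $u'$ are disjoint, and $f_rf_{r'}=f_{r+r'}$. Therefore
\[
 \tau_{u,U}\cdot\tau_{u',U}=(-1)^{b(u,u')-b(v,v')}\mu\,\tau_{u+u',U}
\]
with supports in $D$. Comparing the last two displays proves (ii).

\emph{Proof of} (iii). The ring consists of the $G_\Sigma$-invariants of $\bigoplus_uH^*(F_u,\E(*))_\Q$. Its product is given by multiples of fundamental classes. So the classes with coefficients in $\Lambda_\Q\subset\E_\Q$ form a subring, and it is complementary to the multiples of $\psi[p]$.
\end{proof}

\section{Split Tate algebras and the twist automorphism}

\subsection{The twist at a sink}

We use the following standard facts \cite{FZ,GHKK,NZ,Qin}. In any seed, the product of a cluster variable and a frozen monomial has the form $x^{\mathbf d}\mathsf F(y)$, where $\mathsf F$ is a polynomial with constant term $1$. It is determined by its \emph{degree} $\mathbf d\in\Z^N$. If $\mathbf d_k\ge0$, then its degree after mutation at $k$ is $\mathbf d+\mathbf d_k([A_{*,k}]_+-2\be_k)$.

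Suppose that some seed has variables $x_j^{-1}\mathsf F_j(y)$, for $1\le j\le n$, up to frozen monomials. Then its exchange matrix is $B$, and its exchange ratios are $y_k^{-1}\prod_j\mathsf F_j^{b_{jk}}$. By \cite[Proposition~3.2]{Fra}, the formula
\begin{equation}\label{eq:twist}
 \tw^*x^{\mathbf d}=x^{-\mathbf d}\textstyle\prod_{j\le n}\mathsf F_j(y)^{\mathbf d_j}
\end{equation}
then defines an automorphism of $X(A)$, which permutes the seeds up to frozen monomials. This is the \emph{twist}~\cite{GS,KQW}. It satisfies $\tw(t\cdot x)=t^{-1}\cdot\tw(x)$ for $t\in T_A$.

The twist does not depend on the seed. Indeed, it takes the variable obtained by mutating at $k$ to an element of degree $\be_k-[A_{*,k}]_+$. In the mutated seed this degree becomes $-\be_k$, and the degrees $-\be_j$ for $j\ne k$ are unchanged.

We also need the restriction property of the $\mathsf F_j$; compare \cite{Mu3,We}. Suppose that $B$ and a principal submatrix both have twists, and set $y_i=0$ for the deleted indices. Then $\mathsf F_j$ becomes the corresponding polynomial of the submatrix if $j$ is retained, and it becomes $1$ otherwise. This holds because $x^{\mathbf d}\mapsto x^{\mathbf d}\prod_j\mathsf F_j^{-\mathbf d_j}$ is the path-ordered product from the negative to the positive chamber of the cluster scattering diagram~\cite{GHKK}. Setting those $y_i$ to zero gives the scattering diagram of the submatrix, by its uniqueness.

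Now let $s$ be a sink as in Definition~\ref{def:sr}, and put $O=D(x_s)$ and $O'=D(x_s')$. These are freezings with the same principal part. The exchange ratios of $O'$ are
\[
 y_j'=y_j(1+y_s)^{|b_{sj}|},
\]
and they arise from the $y_j$ by substituting $1/x_s'$ for $x_s$. So there is an isomorphism $\epsilon\colon O'\to O$ with $\epsilon^*x_s=1/x_s'$ and $\epsilon^*x_a=x_a$ for $a\ne s$.

\begin{lemma}\label{lem:twist}
Every full-rank sink-recurrent cluster scheme has a twist. At a sink, $\tw|_{O'}=\epsilon\circ\tw_{O'}$. Moreover, $\tw$ maps $\{x_s'=0\}$ onto $\{x_s=0\}$, and the induced map on $Z$ is the restriction of the twist of $X^\flat$.
\end{lemma}

\begin{proof}
By induction $O'$ has a twist. The elements $\tw_{O'}^*x_j=x_j^{-1}\mathsf F_j(y')$ for $j\ne s$, together with $x_s'$, form a seed of $X(A)$ up to frozen monomials. Their degrees in the original seed are $-\be_j$ and $-\be_s$. This gives the existence of $\tw$ and the first formula.

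On $\{x_s'=0\}$ we have $y_j'=0$ for $j\in\cN$, and $y_j'=y_j$ for the other $j\ne s$. The last assertion follows from the restriction property.
\end{proof}

Let $\theta$ be the composite of the twist with complex conjugation. It commutes with every element of finite order in $T_A$.

\begin{proposition}\label{prop:unipotent}
For every finite subgroup $H\subset T_A(\C)$, the map $\theta$ acts unipotently on the singular cohomology $H^*(W,\Q)$ of $W=X(A)^H_\C$.
\end{proposition}

\begin{proof}
On a torus, $\theta$ fixes the compact torus pointwise. In general, choose a sink. By induction the assertion holds for $W\cap O'$, with respect to $\theta_{O'}$, and for $(X'')^H$. The map $\theta^\flat$ commutes with translations of finite order, so it also acts unipotently on $H^*(Z^H)$. If $x_s$ has nonzero $H$-weight, then $W=Z^H$, and Lemma~\ref{lem:twist} finishes the proof. So suppose that $x_s$ is $H$-invariant.

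We first show that $\epsilon\colon W\cap O'\to W$ is homotopic to the inclusion. A one-parameter diagonal subgroup of $O'$ scales $y_s$ nontrivially. Hence $W\cap\{|y_s|<1\}\subset W\cap O'$ is a homotopy equivalence. On this subset, define $\epsilon_\lambda$ for $0\le\lambda\le1$ by
\[
 \epsilon_\lambda^*x_s=x_s/(1+\lambda y_s),\qquad\epsilon_\lambda^*x_a=x_a\quad(a\ne s).
\]
For $j\ne s$ we have $\epsilon_\lambda^*y_j=y_j(1+\lambda y_s)^{|b_{sj}|}$. On the chart with $I=\{j\}$ this is congruent to $y_j$ modulo $x_j$, since $x_j$ divides $y_s$ whenever $b_{sj}\neq0$. So the family $\epsilon_\lambda$ is regular on these charts and on the initial torus, wherever $1+\lambda y_s\ne0$. These open sets cover $O$ up to codimension two \cite[Corollary~1.9]{BFZ}, so the family is regular on all of $O\cap\{1+\lambda y_s\ne0\}$. It commutes with $H$, and it joins the inclusion to $\epsilon$.

By Lemma~\ref{lem:twist}, the restriction $H^*(W)\to H^*(W\cap O')$ therefore intertwines $\theta$ with $\theta_{O'}$. It remains to treat its kernel.

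Let $\iota_*,\iota_*'\colon H^{*-2}(Z^H)\to H^*(W)$ be the Gysin maps of $\{x_s=0\}$ and $\{x_s'=0\}$. The kernel is the image of $\iota'_*$. We claim that $\iota_*+\iota_*'=0$. By \eqref{eq:boundary} and excision, this sum factors through the cohomology of $(X^\flat)^H$ with supports in $y_s^{-1}((-\infty,-1])$. That cohomology vanishes, because $y_s\colon(X^\flat)^H\to\C^\times$ is a fiber bundle and $\C^\times\setminus(-\infty,-1]\subset\C^\times$ is a homotopy equivalence.

Finally, $\theta$ maps $\{x_s'=0\}$ to $\{x_s=0\}$ and reverses the normal orientation. Hence $\theta^*\iota_*=-\iota'_*\theta^{\flat*}=\iota_*\theta^{\flat*}$. So $\theta$ is unipotent on the kernel as well.
\end{proof}

\subsection{Multiplicative framings}

\begin{proposition}\label{prop:split}
Suppose that $\zeta_e\in\Lambda$. For every $\Sigma$, the motives $\sA_\Sigma(g)$ have framings in which all multiplication maps have matrices with entries in $\Lambda_\Q$.
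\end{proposition}

\begin{proof}
The motives are Tate by Proposition~\ref{prop:nearby}(i). Work with rational coefficients over a large cyclotomic field $k_0$. By Borel's theorem~\cite{Bo}, its motivic cohomology ring is $\Q\oplus\mathfrak m$, where $\mathfrak m=\bigoplus_{l\ge1}H^1(k_0,\Q(l))$ has square zero. For $l\ge2$, complex conjugation acts on the summand $l$ by $(-1)^{l-1}$.

Let $R$ be the bigraded motivic cohomology ring of $\sA_\Sigma$ over $k_0$. By Theorem~\ref{thm:LL}, it is free over $\Q\oplus\mathfrak m$, and $\overline R=R/\mathfrak mR$ is the singular orbifold cohomology. It suffices to find a bigraded ring section $\overline R\to R$. Indeed, such sections form an affine space, so averaging over $S^\Sigma$ gives an equivariant one. The image of a homogeneous basis then defines the framings.

The twist is defined over $\Q$, so $\theta$ is also an automorphism of the scheme $(X_\Sigma^v)_{k_0}$. Let $\vartheta$ act on $H^i((X_\Sigma^v)_{k_0},\Q(l))$ by $(-1)^l\theta^*$. It is a ring automorphism of $R$, because the Gysin maps in the product have even codimension.

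Conjugation acts on the Betti realization of $\Q(l)$ by $(-1)^l$. So $\vartheta$ acts on $\overline R$ as the topological map $\theta$ does, and this action is unipotent by Proposition~\ref{prop:unipotent}. On $\mathfrak m$, the map $\vartheta$ is an involution with invariants
\[
 \mathfrak m^+=\{x\in k_0^\times\otimes\Q:\bar x=x^{-1}\}.
\]
The generalized $1$-eigenspace of $\vartheta$ on $R$ is thus a subring, and it is a square-zero extension of $\overline R$ by $\mathfrak m^+\otimes\overline R$. The obstruction to splitting it lies in $\operatorname{HH}^2(\overline R,\overline R)\otimes\mathfrak m^+$.

Consider the valuation $\mathfrak m^+\to\Q$ at any finite place, above a prime $p$. The pushout of the extension along this map is the ring in Proposition~\ref{prop:step}(iii), up to extension of coefficients. Here we use the step from $\Sigma$ to $\Sigma\cup\{p\}$ if $p\notin\Sigma$, and the step from $\Sigma\setminus\{p\}$ to $\Sigma$ otherwise. That ring is a split extension, so every valuation kills the obstruction.

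An element of $\mathfrak m^+$ has absolute value $1$ at every infinite place. By Kronecker's theorem, it is trivial if all its valuations vanish. So the obstruction is zero.
\end{proof}

\section{Multiplicative mirror symmetry}

Fix a place above each prime divisor of $\delta$, and adjoin these primes to $\Sigma=\varnothing$ in increasing order. Let $\Lambda=\Z[1/\delta,\zeta_\nu]$ and $\nu g=0$. Choose framings of the motives $\sA_\Sigma(g)$. By Lemma~\ref{lem:lift}, the isomorphisms of Proposition~\ref{prop:step} have special lifts, and their composite is an isomorphism
\begin{equation}\label{eq:Phi}
 \Phi'\colon\h(X)_{\chi_g}\xrightarrow{\ \sim\ }\h\bigl((X^\vee)^g\bigr)^G\{-a(g)\}.
\end{equation}
The same construction applies to every freezing. By the last assertion of Lemma~\ref{lem:lift}, the Betti realizations do not depend on the framings. They commute with restriction, and at each step they satisfy the identities of Proposition~\ref{prop:step}.

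\subsection{The additive comparison}

\begin{proof}[Proof of Theorem~A(i)]
Over $\Z[1/\delta]$, the action of $S$ decomposes $\h(X)$ into summands indexed by the cyclic subgroups of $\Xi$. Let $g$ have order $\nu$. The summand for $\langle g\rangle$ is the restriction of scalars of the left side of \eqref{eq:Phi}. The restriction of scalars of the right side is a sum of $\varphi(\nu)$ copies of the sector $g$. The $\varphi(\nu)$ generators of $\langle g\rangle$ have the same fixed locus and the same age, so this is the sum of their sectors.
\end{proof}

\begin{proof}[Proof of Theorem~A(iii)]
By the Chinese remainder theorem, it suffices to find $L$ over $\mathbb F_\ell$ for one prime $\ell\nmid me$. The first $n$ rows of $K$ are independent modulo $\ell$, so their kernel $E$ has dimension $N-n$. We need the map $(a,b)\mapsto CP_0a+Lb$ to be bijective on $E$. It is injective on $E\cap\{b=0\}$, because the first $n$ columns of $K$ are independent. Every linear extension from this subspace to $E$ arises from some $L$, and we choose a bijective one.
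\end{proof}

\subsection{Normalization by the positive locus}

Now take $\nu=2e$. For a chart $U\subset X$ that supports $g$, define
\[
 \sigma_U(g)=x^{A\tilde g}\prod_{i\in\supp g}w_i\dv(x_i)
 =\varepsilon_U(g)\Bigl(\prod_{i\in\supp g}w_i\Bigr)\gamma_{\varnothing,U}(g),
 \qquad\varepsilon_U(g)=x^{A\tilde g}(o_U).
\]
This class does not depend on $o_U$. Let $1_g$ be the unit class of the sector $g$. Applying Proposition~\ref{prop:step}(i) at each step gives, in singular cohomology,
\begin{equation}\label{eq:c}
 \Phi'(\sigma_U(g))=c_U(g)\,1_g,\qquad c_U(g)=\varepsilon_U(g)\textstyle\prod_{p\mid\delta}c_{p,U}(u_p).
\end{equation}
Here $u_p$ is the component of $g$ at the primes up to $p$. We show that $c_U(g)$ does not depend on $U$.

The positive real locus $X_{>0}$ is the same in all cluster tori, and it is a closed submanifold of every chart. After choosing an orientation, it defines a class in $H^N(X,\C)$. Let $[X_{>0}]_g$ be its $\chi_g$-component, and put $d=\lfloor N/2\rfloor$.

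\begin{lemma}\label{lem:positive}
There are $T_A$-invariant classes $\omega\in H^2(X,\C)$ and $\beta_0\in H^{N-2d}(X,\C)$, and constants $\kappa_g$, such that on every chart $U$ that supports $g$,
\[
 [X_{>0}]_g|_U=\kappa_g\,\sigma_U(g)\,\omega^{d-a(g)}\beta_0\ne0 .
\]
\end{lemma}

\begin{proof}
Suppose first that $N$ is even. Then $A$ has an alternating completion, and the associated Gekhtman--Shapiro--Vainshtein form $\omega$ is a symplectic form on $X$, invariant under mutation \cite[Lemma~2.5 and \S3]{LL}. Take $\beta_0=1$. If $N$ is odd, apply this to $X\times\Gm$ and write the form as $\omega+\beta_0\wedge d\log x_{N+1}$. Then $\beta_0$ involves only frozen variables.

In both cases $\omega^d\beta_0$ is a nonzero logarithmic volume form. On a chart,
\[
 \omega=\textstyle\sum_{i\in I}w_i\varpi_i+(\text{a form on }T_U),\qquad\varpi_i=d\log y_i\wedge d\log x_i .
\]

Consider the complex surface $Y=\{xx'=1+z^q\}$ for any $q\ge1$. The group $H_2(Y)$ has a basis of spheres $C_l$, for $l\in\Z/q$. The sphere $C_l$ is the locus $|x|=|x'|$ over the arc of the unit circle from $\zeta_{2q}^{2l-1}$ to $\zeta_{2q}^{2l+1}$. Orient these spheres compatibly with rotation. Up to signs independent of $q$, $j$ and $l$,
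\[
 \langle\varpi,C_l\rangle=4\pi^2,\qquad
 \langle\sigma_j,C_l\rangle=2\sqrt{-1}\,\sin(\pi j/q)\,\zeta_q^{jl},\qquad
 \langle[Y_{>0}],C_l\rangle=\begin{cases}1,&l=0,\\0,&l\ne0,\end{cases}
\]
where $\sigma_j$ is as in \eqref{eq:sigma}. By Fourier inversion, $[Y_{>0}]$ is a nonzero multiple of
\begin{equation}\label{eq:fourier}
 \varpi+\sum_{0<j<q}\frac{\kappa}{\sin(\pi j/q)}\,\sigma_j ,
\end{equation}
with an absolute constant $\kappa\ne0$.

By adjoining roots of frozen monomials, we obtain a finite Galois cover $Y^I\times T'\to U$, where $T'$ is a torus. The class of $X_{>0}$ pulls back to the sum of the deck translates of the positive locus of the cover. So $[X_{>0}]_0|_U$ is a nonzero multiple of $\prod_{i\in I}\varpi_i$ times the top class of $T'$. By \eqref{eq:fourier}, $[X_{>0}]_g|_U$ is obtained from it by replacing $\varpi_i$ with $\kappa\,\sigma_{q\tilde g_i}/\sin(\pi\tilde g_i)$ for each $i\in\supp g$.

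On the other hand, all products of classes of positive degree on $Y$ vanish. Expanding the powers of $\omega$, we see that $\sigma_U(g)\,\omega^{d-a}\beta_0/(d-a)!$ is obtained from $\omega^d\beta_0/d!$ by replacing $\varpi_i$ with $\sigma_{q\tilde g_i}$ for each $i\in\supp g$. Here $a=a(g)$. This proves the formula on $U$, with
\[
 \kappa_g=\frac{\kappa_0\,d!\,\kappa^{a}}{(d-a)!\,\prod_{i\in\supp g}\sin(\pi\tilde g_i)} .
\]

It remains to see that $\kappa_g$ does not depend on $U$. A nonzero logarithmic form has nonzero class on every dense open set. Restricting to the intersection of two charts shows that $\kappa_0$ does not depend on $U$. The product of sines is determined by the eigenvalues of $h_g$ on the normal bundle of $(X^\vee)^g$. These are the same on all components, by Lemma~\ref{lem:fixed}(ii).
\end{proof}

\begin{lemma}\label{lem:constant}
The unit $c_U(g)$ in \eqref{eq:c} does not depend on the chart $U$.
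\end{lemma}

\begin{proof}
Put $F=(X^\vee)^g$ and $\beta=1_g\cdot\Phi'(\omega^{d-a(g)}\beta_0)\in H^*(F,\C)^G$. By Proposition~\ref{prop:step}(ii) with $g'=0$, the map $\Phi'$ respects multiplication by invariant classes. Lemma~\ref{lem:positive} therefore gives
\[
 \Phi'([X_{>0}]_g)=\kappa_g\,c_U(g)\,\beta\ne0\qquad\text{on }F\cap U^\vee,
\]
where $U^\vee\subset X^\vee$ is the chart corresponding to $U$.

On a product cover of $F\cap U^\vee$, the $G$-invariant classes are polynomials in the $\varpi_i$ and the frozen logarithmic one-forms. So they inject into the cohomology of any dense open subset. By Lemma~\ref{lem:fixed}(ii), a second chart that supports $g$ meets $F\cap U^\vee$ in such a subset. Comparing the two formulas there proves the lemma.
\end{proof}

\subsection{The algebra isomorphism}

\begin{proof}[Proof of Theorem~A(ii)]
If $\delta=1$, then $\cM_A=X$ and $\Phi$ is the identity. Otherwise, use the framings of Proposition~\ref{prop:split}. Then all multiplication maps are special, for every prime. By the uniqueness in Lemma~\ref{lem:lift}, the special lifts satisfy Proposition~\ref{prop:step}(ii) exactly, as morphisms of motives.

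Write $c(g)=c_U(g)$, and put $\Phi=c(g)^{-1}\Phi'$ on the summand $g$. If no chart supports $g$, both sides of \eqref{eq:Phi} are zero.

Suppose that $(g,g')$ is unobstructed, and let $U$ support both elements. The pairs $(u,u')$ occurring at each step are then unobstructed and supported by $U$. The signs in Proposition~\ref{prop:step}(ii) multiply to $(-1)^{b(g,g')}$. Moreover, $\tilde g+\tilde g'-\widetilde{g+g'}$ is a sum of $b(g,g')$ basis vectors. Since $y_i(o_U)=-1$, it follows that
\[
 \varepsilon_U(g)\,\varepsilon_U(g')=(-1)^{b(g,g')}\varepsilon_U(g+g').
\]
Multiplying the identities for all the steps and using \eqref{eq:c}, we obtain
\[
 \Phi'(\alpha\beta)=\frac{c(g+g')}{c(g)\,c(g')}\,\Phi'(\alpha)\Phi'(\beta).
\]
Hence $\Phi(\alpha\beta)=\Phi(\alpha)\Phi(\beta)$.

For any other pair, the product on the mirror is zero. Each step respects products up to a unit, so the product on $X$ is zero too. Thus $\Phi$ is an isomorphism of algebras over $\Qb$, and we extend scalars to $\C$.

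Finally, we examine the choices. The special isogenies, the classes $\sigma_U(g)$ and the pairing of $\chi_g$ with $h_g$ are defined without reference to an initial seed. The summands $\cK_u$ do not depend on $S$: by the proof of Proposition~\ref{prop:nearby}, all diagonal automorphisms of $p$-power order act on them through $\chi_r$. A different choice of the generators $\tau_u$ rescales $\Phi'$ on each summand. This ambiguity is removed by the normalization
\[
 \Phi(\sigma_U(g))=1_g ,
\]
which holds on every chart that supports $g$. Compatibility with freezings was noted after \eqref{eq:Phi}.
\end{proof}

\section{Obstructions to an integral comparison}

\begin{proof}[Proof of Theorem~B(i)]
The fundamental group of a full-rank cluster variety is that of its frozen torus. Indeed, it is a quotient of the fundamental group of the initial torus, and it surjects onto that of the frozen torus. The loop in a mutable variable $x_i$, based at a point with $y_i=-1$, bounds a disc in $\{x_i'=0\}$. So $H_1(X,\Z)$ is free.

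By its definition in \cite[\S1]{HS}, $\cM_A$ is the quotient of a cluster variety with $N$ frozen variables by a torus $\Gm^n$. This torus acts on the frozen variables with weight matrix $A$. Hence $H_1(\cM_A,\Z)=\Z^N/A\Z^n$, whose torsion subgroup has order $e$. The assertion follows from the universal coefficient theorem.
\end{proof}

\begin{proof}[Proof of Theorem~B(ii)]
Take principal coefficients for
\[
 B=\begin{pmatrix}0&1&0\\-\ell&0&-\ell\\0&1&0\end{pmatrix},\qquad(d_1,d_2,d_3)=(\ell,1,\ell).
\]
The mirror is the cluster variety with principal coefficients for $-B^{\mathsf T}$. We compute the torsion of $H^3$ for both varieties at once.

Removing the smooth codimension-two locus $\{x_1=x_3=0\}$ does not change this torsion. What remains is the union of the initial torus $T$ and three disjoint divisors $E_i\simeq\A^1\times\Gm^4$. By the Gysin sequence, the torsion is that of the cokernel of the residue map $H^2(T)\to\bigoplus_iH^1(E_i)$.

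Write $u_k$ for the frozen variables. The group $H^1(E_i)$ has basis $x_k,u_k$ for $k\ne i$, and in it $u_i=-\sum_kb_{ki}x_k$. The residues of the classes $x_i\wedge u_k$ and $x_i\wedge x_k$ show that the cokernel has generators $\epsilon_{ik}=\epsilon_{ki}$, for $i\neq k$, and relations $\sum_kb_{ki}\epsilon_{ik}=0$ for each $i$.

For $B$ the relations are $\ell\epsilon_{12}=\ell\epsilon_{23}=\epsilon_{12}+\epsilon_{23}=0$, so the cokernel is $\Z\oplus\Z/\ell$. For $-B^{\mathsf T}$ they reduce to $\epsilon_{12}=\epsilon_{23}=0$, so the cokernel is $\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~B(iii)]
Let $B=\bigl(\begin{smallmatrix}0&7\\-7&0\end{smallmatrix}\bigr)$, and let $C$ be a $2\times2$ matrix with $7\nmid\det C$. Then $m=e=1$. We claim that the ring $H^*(X,\Z)$ determines $\pm\det C$ modulo $7$.

The variety $X$ is the union of the initial torus $T$ and two disjoint irreducible divisors. The residue map on $H^3(T)$ is $A^{\mathsf T}$, up to signs, so it is surjective. The Gysin sequence then gives $H^4(X)=H^4(T)=\Z$. It also identifies $H^2(X)$ with the group of alternating matrices
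\[
 \alpha=\begin{pmatrix}kB&-kC^{\mathsf T}\\kC&\tfrac l7B\end{pmatrix},\qquad k,l\in\Z .
\]
The products of classes of degree one are the $\alpha$ with $k=0$. If $\alpha$ generates the quotient by these products, then $k=\pm1$, and
\[
 \tfrac12\alpha^2=\operatorname{Pf}(\alpha)=7kl-\det C .
\]
This proves the claim.

Choose a unimodular matrix $\bigl(\begin{smallmatrix}B&-C^{\mathsf T}\\C'&L'\end{smallmatrix}\bigr)$. Then $\cM_A$ is the cluster variety of $\binom B{C'}$, by \cite[\S1]{HS} or \cite[Proposition~2.8]{LL}. Reducing modulo $7$ gives $\det C\cdot\det C'\equiv\pm1$. If $\det C=2$, then $\det C'\equiv\pm3\not\equiv\pm2$, so the two rings are not isomorphic.
\end{proof}

\end{document}
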